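\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{op}[theorem]{Open Question}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

\title{Optimal Noether-type inequalities for varieties of Kodaira dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\geq 2$, we determine the least Iitaka volume of a smooth projective $3$-fold, and of a smooth projective $4$-fold, of Kodaira dimension $2$ and geometric genus $p$. For $3$-folds this strictly improves the inequality of Chen, Hu, Jiang, and Liu for all even $p$. For $4$-folds it gives the sharp inequality $\Ivol(V)\geq \frac18p_g(V)-\frac5{24}$. In every dimension, we show that a Noether-type inequality with the optimal slope holds in Kodaira dimension $2$, and we give a sharp bound in terms of the monodromy of the Iitaka fibration.
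\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bC$.

Noether's inequality $K^2\geq 2p_g-4$ bounds the volume of a minimal surface of general type from below by its geometric genus. Its analogue for $3$-folds of general type is $\vol\geq\frac43p_g-\frac{10}3$ \cite{CCJ,CHJ}. Chen, Hu, Jiang, and Liu \cite{CHJL} recently took up the problem in intermediate Kodaira dimension, with the Iitaka volume in place of the volume. They settled the case $\kappa=1$ in all dimensions, and for $3$-folds with $\kappa=2$ they proved
\begin{equation}\label{eq:CHJL}
\Ivol(V)\geq \tfrac34p_g(V)-\tfrac54 .
\end{equation}
They realized equality for odd $p_g\geq3$ and excluded it for $p_g=2$. They also asked whether optimal inequalities exist in higher dimensions when $\kappa>1$ \cite[Open Question~4.7]{CHJL}.

We find the exact bound in dimensions $3$ and $4$, and we answer their question for $\kappa=2$. For an integer $p\geq2$, put
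\[
\nu(p)=\begin{cases}
1/3 & \text{if } p=2;\\
9/5 & \text{if } p=4;\\
(3p-5)/4 & \text{if $p$ is odd};\\
(3p-4)/4 & \text{if $p\geq6$ is even}.
\end{cases}
\]

\begin{theorem}\label{thm:3}
For every $p\geq 2$, the minimum of $\Ivol(V)$ over smooth projective $3$-folds $V$ with $\kappa(V)=2$ and $p_g(V)=p$ is $\nu(p)$.
\end{theorem}

In particular, equality in \eqref{eq:CHJL} forces $p_g(V)$ to be odd.

\begin{theorem}\label{thm:4}
For every $p\geq 2$, the minimum of $\Ivol(V)$ over smooth projective $4$-folds $V$ with $\kappa(V)=2$ and $p_g(V)=p$ is $\frac16\nu(p)$. In particular, every smooth projective $4$-fold with $\kappa(V)=2$ satisfies
\[
\Ivol(V)\geq \frac18p_g(V)-\frac5{24},
\]
and equality occurs for every odd value $p_g\geq3$.
\end{theorem}

The next two theorems hold in any dimension.

\begin{theorem}\label{thm:mon}
Let $V$ be a smooth projective $n$-fold with $n\geq3$ and $\kappa(V)=2$, and let $F$ be a general fiber of a smooth model of its Iitaka fibration. Let $N$ be a positive integer such that every root of unity occurring as a monodromy eigenvalue on $H^{n-2}(F,\bC)$ has order at most $N$. Then
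\[
\Ivol(V)\geq\frac{3p_g(V)-5}{4N}.
\]
For every even $N$ and every odd value $p_g\geq3$, equality occurs in some dimension.
\end{theorem}

One can always take $N=\max\{k\mid\varphi(k)\leq b_{n-2}(F)\}$, where $\varphi$ is Euler's function.

Let $c_n$ be the lower limit of $\Ivol(V)/p_g(V)$ as $p_g(V)\to\infty$, over smooth projective $n$-folds with $\kappa(V)=2$. No Noether-type inequality for these varieties can have slope greater than $c_n$. Let $s_0=2$, $s_{i+1}=s_i^2-s_i+1$ be Sylvester's sequence.

\begin{theorem}\label{thm:slope}
Every smooth projective $n$-fold $V$ with $n\geq3$ and $\kappa(V)=2$ satisfies
\[
\Ivol(V)\geq c_n\,(p_g(V)-3).
\]
We have $c_3=\frac34$, $c_4=\frac18$, and $0<c_n\leq \frac{3}{4(s_{n-2}-1)}$ for $n\geq5$.
\end{theorem}

The positivity of $c_n$ for $n\geq5$ uses the effective Iitaka fibration theorem of the recent preprints \cite{OAI,HLS}. Nothing else here depends on them. We do not determine $c_n$ for $n\geq5$, and we do not treat $\kappa\geq3$.

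The proofs take place on the base of the Iitaka fibration, by way of the canonical bundle formula \cite{Kaw98,FM}. A canonical form attaches to each curve of the base a vanishing order $\delta$ and a log canonical threshold $\alpha$. When $|K_V|$ is composed with a pencil, Proposition~\ref{prop:pencil} bounds $\Ivol(V)$ in terms of these numbers. For $\alpha=1$, the bound is the function found by W.~Liu \cite[Theorem~1.1]{Liu} for log surfaces, extending Tsunoda and Zhang \cite{TZ}. Since vanishing orders of forms are integers, $\delta>0$ implies $\delta\geq\alpha/2$. This already gives a short proof of \eqref{eq:CHJL}.

The exact minima need two more ingredients. The first is an analysis of degenerations of abelian and K3 surfaces with $\delta>0$. For K3 surfaces we use Reid's Riemann--Roch formula, as H.-K.~Chen \cite{Chen} did without assuming $p_g>0$. The second is an integrality property (Lemma~\ref{lem:int}), which explains the role of parity. It rests on vanishing along an extremal curve, a device familiar from Mori's work on flips.

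\section{Preliminaries}

\subsection{Notation and conventions}
Our terminology follows \cite{KM}. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibers. If $\kappa(V)=\kappa>0$, then
\[
\Ivol(V)=\limsup_{j\to\infty}\frac{h^0(V,jK_V)}{j^\kappa/\kappa!}.
\]
A \emph{canonical form} is a nonzero holomorphic form of top degree.

\subsection{Two invariants of a fiber}
\begin{definition}
Let $f:X\to Z$ be a fibration of smooth varieties, $\omega$ a canonical form on $X$, and $C\subset Z$ a prime divisor. For a prime divisor $E$ over $X$ whose center maps onto $C$, put $m_E=\ord_Ef^*C$ and $A_E=1+\ord_E\omega$. Define
\[
\alpha_C=\min_E\frac{A_E}{m_E},\qquad \delta_C=\min_E\frac{A_E-1}{m_E}.
\]
\end{definition}
These numbers do not depend on the birational model of $X$. If $f^*C$ has simple normal crossing support over the generic point of $C$, both minima are attained by components of $f^*C$. We omit $C$ when it is understood.

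\begin{lemma}\label{lem:half}
We have $0<\alpha-\delta\leq1$. If $\delta>0$, then $A_E\geq2$ for all $E$ and $\delta\geq\frac12\alpha$. If $0<\delta<\frac23\alpha$, then $\delta=1/m_E$ for some $E$.
\end{lemma}
\begin{proof}
Clearly $\delta<\alpha$. If $E$ computes $\delta$, then $\alpha\leq\delta+1/m_E$ and $\delta\geq(1-1/A_E)\alpha$. If $\delta>0$, every $A_E-1$ is a positive integer. The assertions follow.
\end{proof}

\subsection{Fibrations over a curve}
In this subsection, $f:G\to Z$ is a fibration from a smooth variety to a curve, $\omega$ is a canonical form on $G$, and $\alpha,\delta$ are taken at a point $o\in Z$. The following lemma is known; compare \cite[Theorem~3.1]{FM} and \cite[Theorem~3.3.3]{HN}.

\begin{lemma}\label{lem:mon}
The number $e^{2\pi i\alpha}$ is an eigenvalue of the monodromy around $o$ on the middle cohomology of a general fiber.
\end{lemma}
\begin{proof}
Let $t$ be a coordinate at $o$. On a normal crossing model one sees that
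\begin{equation}\label{eq:L2}
|t|^{-2c}|\omega|^2\text{ is integrable near }f^{-1}(o)\iff c<\alpha .
\end{equation}
By the regularity of the Gauss--Manin connection, the periods of $\omega/dt$ have convergent expansions in terms $t^\beta(\log t)^k$, where $e^{2\pi i\beta}$ is a monodromy eigenvalue. The intersection form is flat, so the mean of $\int_{G_t}|\omega/dt|^2$ over the circle $|t|=\varrho$ has the form $\sum_\beta\varrho^{2\beta}p_\beta(\log\varrho)$ with polynomials $p_\beta$. By \eqref{eq:L2}, $\alpha-1$ is the least $\beta$ with $p_\beta\neq0$.
\end{proof}

\begin{lemma}\label{lem:ell}
If the general fiber is a curve of genus $1$ and $\delta>0$, then $\alpha\geq1$.
\end{lemma}
\begin{proof}
We may assume that $\delta<1$ and that $f$ is relatively minimal. By Kodaira's canonical bundle formula, $f^*o$ has type ${}_mI_b$ and $\delta=1-\frac1m$. The reduced fiber is nodal, so $\alpha=\delta+\frac1m=1$.
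\end{proof}

\begin{lemma}\label{lem:ab}
Assume that the general fiber is birational to an abelian surface and that $\delta>0$. Then either $\alpha\geq\frac15$, or $\alpha=\frac16$ and some integer $d\geq7$ divides every $m_E$.
\end{lemma}
\begin{proof}
Let $K$ be the fraction field of the henselization of $\cO_{Z,o}$, and $K_j$ its extension of degree $j$. The generic fiber is birational to a torsor under an abelian surface $\mathcal A$ over $K$. The monodromy $T$ topologically generates the Galois group $\widehat\bZ$ of $K$.

Suppose that the torsor has a $K_j$-point. Let $A_j-1$ be the order of $\omega$ along the identity component of the special fiber of the N\'eron model of $\mathcal A_{K_j}$. By the ramification formula, $A_j$ is a positive multiple of some $A_E$, so $A_j\geq2$. We claim that
\begin{equation}\label{eq:Aj}
\begin{cases}
A_j=j\alpha&\text{if $T^j$ is unipotent};\\
A_j<j\alpha+1&\text{if $1$ is an eigenvalue of $T$ on $H^1$}.
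\end{cases}
\end{equation}
In the first case the reduction is semi-abelian. A generator of the invariant $2$-forms of the N\'eron model then has fiberwise $L^2$-norm bounded above and below by powers of $|\log|t||$, and \eqref{eq:L2} gives $A_j=j\alpha$.

In general, take a multiple $j'$ of $j$ with $T^{j'}$ unipotent. The Lie algebra of the N\'eron model over $K_j$ is the Galois invariant part of the one over $K_{j'}$ \cite{Edi}. Diagonalizing the action gives $A_j=j\alpha+\gamma_1+\gamma_2$, where $\gamma_i\in[0,1)$ are the exponents of the two characters on the Lie algebra of the semi-abelian special fiber. A $T$-invariant $1$-cycle gives an invariant vector in this Lie algebra, and then one $\gamma_i$ is zero. This proves \eqref{eq:Aj}.

Assume now that $\alpha<\frac15$. Suppose that $1$ is not an eigenvalue of $T$. Then $H^1(K,\mathcal A)$, being a quotient of $\mathcal A_{\rm tors}/(T-1)\mathcal A_{\rm tors}$, vanishes. So we may take for $j$ the order of the semisimple part of $T\in \mathrm{GL}_4(\bZ)$; it satisfies $j\leq10$ or $j=12$. As $j\alpha$ is an integer $\geq2$, we get $j=12$ and $\alpha=\frac16$. In terms of cyclotomic polynomials, the characteristic polynomial of $T$ is $\Phi_{12}$, $\Phi_3\Phi_4$, or $\Phi_4\Phi_6$. In none of these cases does $T$ have an eigenvalue of order $6$ on $H^2=\bigwedge^2H^1$. This contradicts Lemma~\ref{lem:mon}.

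So the eigenvalues are $1,1,\lambda,\lambda^{-1}$, where $\lambda$ has order $1,2,3,4$, or $6$. By Lemma~\ref{lem:mon}, the order is $6$ and $\alpha=\frac16$. Let $d$ be the order of the torsor in $H^1(K,\mathcal A)$. An arc transversal to $E$ gives a $K_{m_E}$-point, so $d\mid m_E$ for all $E$.

Since $\Phi_6(1)=1$, we have $\mathcal A_{\rm tors}=M_1\oplus M_2$, with $(T-1)^2=0$ on $M_1$ and $T-1$ bijective on $M_2$. By the Kummer sequence, the torsor is given by a cocycle $T\mapsto b$ with $b$ killed by $d$, and we may take $b\in M_1$. Its restriction to $K_d$ sends $T^d$ to $\binom d2(T-1)b$. As $M_1$ is divisible, this element lies in $(T-1)M_1=(T^d-1)M_1$. Thus the torsor has a $K_d$-point, and \eqref{eq:Aj} gives $2<\frac d6+1$.
\end{proof}

\begin{lemma}\label{lem:K3}
If the general fiber is birational to a K3 surface and $\kappa(G)=1$, then $\Ivol(G)\geq\frac14$.
\end{lemma}
\begin{proof}
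Replace $G$ by a minimal model. Then $\dv\omega=f^*L$ for an effective $\bQ$-divisor $L$ of degree $\Ivol(G)$, and $f_*\cO(jK_G)=\cO_Z(\lfloor jL\rfloor)$ for all $j\in\bZ$. For $j\geq1$, the sheaves $R^if_*\cO(jK_G)$ are torsion free \cite[Theorem~10.19]{Kol}. Hence $R^1f_*\cO(jK_G)=0$, and $R^2f_*\cO(jK_G)=\cO_Z(K_Z+\lceil (j-1)L\rceil)$ by duality. Therefore
\[
\chi(jK_G)=\deg\lfloor jL\rfloor+\deg\lceil(j-1)L\rceil .
\]
Suppose that $\deg L<\frac14$. Then $\chi(\cO_G)=-\chi(K_G)=0$ and $\chi(2K_G)=\chi(3K_G)=\chi(4K_G)>0$. As $K_G^3=0$, Reid's formula \cite[\S10]{Reid} gives
\[
\chi((j+1)K_G)-\chi(jK_G)=\sum_{(b,r)}\frac{\overline{jb}\,(r-\overline{jb})}{2r}.
\]
Here the sum runs over the basket of $G$, with $r\geq2$ and $\gcd(b,r)=1$, and the bar denotes the residue modulo $r$. Taking $j=1$ shows that the basket is nonempty. Taking $j=2,3$ shows that every $r$ divides both $2$ and $3$, a contradiction.
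\end{proof}

\subsection{The base of the Iitaka fibration}
\begin{setting}\label{setting}
Let $V$ be a smooth projective $n$-fold with $n\geq3$, $\kappa(V)=2$, and $p_g(V)\geq2$. Put $a=p_g(V)-1$, and let $\omega$ be a general canonical form. After flattening and resolving as in \cite[\S4]{FM}, we obtain a model $f:X\to Z$ of the Iitaka fibration with $X$ and $Z$ smooth such that:
\begin{itemize}
\item there is a birational morphism $X\to V$ contracting every divisor that $f$ maps to a point;
\item the canonical map factors through a morphism on $Z$;
\item $\dv\omega$ has simple normal crossing support, and outside a simple normal crossing divisor of $Z$ the morphism $f$ is smooth and $\dv\omega$ has relative normal crossings.
\end{itemize}
Put $D=\sum_C\delta_CC$. The fibers have $\kappa=0$ and $p_g=1$, so every $j$-canonical form is $\phi\,\omega^j$ with $\phi\in\bC(Z)$. By the first condition, such a form is regular exactly when $\dv\phi+jD\geq0$. Thus
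\[
H^0(V,jK_V)=H^0(Z,\lfloor jD\rfloor),\qquad \Ivol(V)=\vol(D)=P^2,
\]
where $D=P+Q$ is the Zariski decomposition, with positive part $P$.

Kawamata's positivity theorem \cite[Theorem~2]{Kaw98}, applied to the sub-pair $(X,-\dv\omega)$, says that $M=-K_Z-\sum_C(1-\alpha_C)C$ is nef. Hence
\begin{equation}\label{eq:cbf}
D\equiv K_Z+B+M,\qquad B=\sum_C(1-\alpha_C+\delta_C)C\geq0 .
\end{equation}
\end{setting}

\section{Noether-type inequalities in Kodaira dimension $2$}
We keep Setting~\ref{setting} and prove the lower bounds. Their sharpness is shown in Section~\ref{sec:ex}.

\subsection{Non-pencil case}
Suppose that the canonical image is a surface. We argue as in \cite[Theorem~3.1]{CHJL}. The image is nondegenerate in $\bP^{p_g(V)-1}$, so $p_g(V)\geq3$ and its degree is at least $p_g(V)-2$. Hence
\begin{equation}\label{eq:nonpencil}
\Ivol(V)\geq p_g(V)-2\geq\nu(p_g(V))\geq\tfrac14(3p_g(V)-5).
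\end{equation}

\subsection{Pencil case}
Suppose that the canonical image is a curve. Stein factorization gives a fibration $Z\to\Gamma$ over a curve. Let $\ell\subset Z$ and $G\subset X$ be the fibers over a general point of $\Gamma$. The divisor $D$ contains at least $a$ general fibers. Their sum is nef, so $P$ contains them too. Since $D$ is big, it has a horizontal component.

The residue of $\omega$ is a canonical form on $G$. For a horizontal curve $C$, the invariants of $G\to\ell$ at each point of $C\cap\ell$ are $\alpha_C$ and $\delta_C$, as one sees on a normal crossing model. In particular, $\kappa(G)=1$ and $\Ivol(G)=D\cdot\ell$.

Define
\[
\Psi(\alpha,\delta)=\max_{0\leq x\leq\delta}\ x\Bigl(2a-(a+2)\frac x\alpha\Bigr).
\]
This function is nondecreasing in both variables.

\begin{proposition}\label{prop:pencil}
For a horizontal component $C$ of $D$, let $d_C=C\cdot\ell$, and let $h_C$ be the coefficient of $C$ in $P$. Then
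\begin{equation}\label{eq:PC}
P\cdot C\geq d_C\Bigl(a-(a+2)\frac{h_C}{\alpha_C}\Bigr).
\end{equation}
Summing over the horizontal components of $D$, we have
\begin{equation}\label{eq:main}
\Ivol(V)\geq\sum_Ch_C\,(ad_C+P\cdot C)\geq\sum_Cd_C\,\Psi(\alpha_C,\delta_C).
\end{equation}
\end{proposition}
\begin{proof}
Fix $C$ and drop the subscripts. The components $Q_i\neq C$ of $Q$ have a negative definite intersection matrix. So there is a divisor $C^*=C+\sum x_iQ_i$ with $x_i\geq0$ and $C^*\cdot Q_i=0$ for all $i$. It meets every curve other than $C$ nonnegatively, and $P\cdot C^*=P\cdot C$.

We first check that $(K_Z+C)\cdot C^*\geq-2$. The left side is unchanged by contracting a $(-1)$-curve among the $Q_i$, so for this purpose we may assume that $K_Z\cdot Q_i\geq0$ for all $i$. Then it is at least $(K_Z+C)\cdot C\geq-2$.

The coefficient of $C$ is $1-\alpha+\delta$ in $B$ and $\delta-h$ in $Q$. Intersecting \eqref{eq:cbf} with $C^*$ therefore gives
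\[
P\cdot C\geq-2-(\alpha-h)(C^*)^2 .
\]
Since $P$ is effective and contains $hC$ and $a$ fibers, we also have
\[
P\cdot C\geq ad+h(C^*)^2 .
\]
Multiply the first inequality by $h$, the second by $\alpha-h>0$, and add. We get $\alpha\,P\cdot C\geq ad(\alpha-h)-2h$, which implies \eqref{eq:PC}.

As $P$ is nef, $P^2\geq aP\cdot\ell+\sum_C h_CP\cdot C$. This is the first inequality in \eqref{eq:main}. For the second, note that the quadratic function defining $\Psi$ has its maximum $ax_0$ at $x_0=\frac{a\alpha}{a+2}$. If $h\geq x_0$, then $had\geq d\,\Psi(\alpha,\delta)$. If $h<x_0$, then $P\cdot C>0$ by \eqref{eq:PC}, so $C$ is not a component of $Q$ and $h=\delta$. Then \eqref{eq:PC} gives $h(ad+P\cdot C)\geq d\,\Psi(\alpha,\delta)$.
\end{proof}

By Lemma~\ref{lem:half}, we may take $x=\alpha_C/2$ in the definition of $\Psi$. Hence every horizontal component $C$ of $D$ satisfies
\begin{equation}\label{eq:alpha}
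\Psi(\alpha_C,\delta_C)\geq\tfrac14(3a-2)\,\alpha_C .
\end{equation}
Taking $x=\frac{a\delta_C}{a+2}$ instead, and using $\delta_C<\alpha_C$, we obtain
\begin{equation}\label{eq:fiber}
\Ivol(V)\geq\frac{a^2}{a+2}\Ivol(G).
\end{equation}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:mon}]
We may assume that $p_g(V)\geq2$ and, by \eqref{eq:nonpencil}, that we are in the pencil case. Let $C$ be a horizontal component of $D$. Apply Lemma~\ref{lem:mon} to a model of $G\to\ell$ that agrees with the given model of the Iitaka fibration over an open subset of $\ell$. It shows that the positive rational number $\alpha_C$ has denominator at most $N$, so $\alpha_C\geq1/N$. Now use \eqref{eq:main} and \eqref{eq:alpha}.
\end{proof}

\subsection{The exact bounds in dimensions $3$ and $4$}
The next lemma improves \eqref{eq:PC} when $P\cdot C$ is not an integer.

\begin{lemma}\label{lem:int}
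Assume that $n\leq4$, that we are in the pencil case, and that $D$ has only one horizontal component $C$, with $C\cdot\ell=1$. If $n=4$, assume also that $\delta_Cm_E\in\bZ$ for every divisor $E$ over $G$ lying above the point $C\cap\ell$. Let $r$ be the denominator of $y=P\cdot C$. Then
\[
y\geq a-\Bigl(a+1+\frac1r\Bigr)\frac{\delta_C}{\alpha_C}.
\]
\end{lemma}
\begin{proof}
Suppose that the inequality fails. By \eqref{eq:PC} we have $r\geq2$, so $y>0$ and $h_C=\delta$.

The Iitaka fibers have dimension at most $2$, so $V$ has a good minimal model $X_0$ \cite[Theorem~4.4]{Lai}. Let $f_0:X_0\to Z_0$ be its Iitaka fibration, and write $\dv\omega=f_0^*L$ with $L$ ample and effective. The surface $Z_0$ is klt by the canonical bundle formula, hence $\bQ$-factorial. The divisor $P$ is semiample and defines a birational morphism $\pi:Z\to Z_0$ with $P=\pi^*L$. As $y>0$, the image $C_0=\pi(C)$ is a curve.

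A horizontal curve contracted by $\pi$ would map into the support of $L$, since it meets the fibers contained in $P$. It would then be a second horizontal component of $D$. So there is no such curve, and $Z\to\Gamma$ factors through $Z_0$.

Let $G_0$ be a general fiber of $X_0\to\Gamma$. It is a minimal model of $G$, and it is Gorenstein. This is clear for $n=3$. For $n=4$, the divisor $K_{G_0}$ is $\delta$ times the fiber over $C\cap\ell$, so all discrepancies of $G_0$ are integers by assumption. On the other hand, a terminal $3$-fold point of index $k>1$ has a divisor of discrepancy $1/k$ \cite{Kaw93}. It follows that $K_{X_0}$ is Cartier at the generic point of every curve that dominates $\Gamma$.

We have $y\geq a+\delta C_0^2$. Hence
\[
-(L+(\alpha-\delta)C_0)\cdot C_0\geq\frac\alpha\delta(a-y)-a>1+\frac1r .
\]
Choose a rational number $0<\tau<\alpha-\delta$ with $-(L+\tau C_0)\cdot C_0>1+\frac1r$, and put $\Delta=\tau f_0^*C_0$. A divisor $E$ whose center maps onto $C_0$ has log discrepancy $A_E-(\delta+\tau)m_E>0$ for $(X_0,\Delta)$. So this pair is klt outside finitely many fibers of $f_0$.

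The divisor $K_{X_0}+\Delta=f_0^*(L+\tau C_0)$ is not nef, and it is numerically trivial on the non-lc locus. By the cone and contraction theorem for pairs that need not be lc \cite[Theorem~1.1]{Fuj}, there is a $(K_{X_0}+\Delta)$-negative extremal contraction $\theta:X_0\to X_1$. Every $(K_{X_0}+\Delta)$-negative curve maps onto $C_0$. Therefore the fibers of $\theta$ have dimension at most $1$. Let $R$ be a curve contracted by $\theta$.

Choose integers $i,k$ with $iy-k=-1-\frac1r$, and put $H=iK_{X_0}-kG_0$. Then
\[
H\cdot R<-1,\qquad (H-K_{X_0}-\Delta)\cdot R>0 .
\]
For a log resolution $\mu:X'\to X_0$, put
\[
\mathcal F=\mu_*\cO_{X'}\bigl(K_{X'}+\lceil\mu^*(H-K_{X_0}-\Delta)\rceil\bigr).
\]
This subsheaf of $\cO_{X_0}(H)$ equals $\cO_{X_0}(H)$ on the klt locus, and $R^1\theta_*\mathcal F=0$ by relative Kawamata--Viehweg vanishing.

Let $\mathcal L$ be the pullback of $\cO_{X_0}(H)$ to the normalization of $R$, modulo torsion. As $H$ is Cartier at the generic point of $R$, the sheaf $\mathcal L$ is a line bundle. The map $\cO(H)^{\otimes j}\to\cO(jH)$, for $jH$ Cartier, shows that $\deg\mathcal L\leq H\cdot R<-1$. Thus $H^1(\mathcal L)\neq0$. However, the natural map from $\mathcal F$ to the direct image of $\mathcal L$ on $X_0$ has cokernel of finite length, and $R^2\theta_*=0$ on coherent sheaves. So $R^1\theta_*\mathcal F=0$ implies $H^1(\mathcal L)=0$, a contradiction.
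\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:3} and~\ref{thm:4}]
Put $\alpha_0=1$ if $n=3$ and $\alpha_0=\frac16$ if $n=4$. Write $\nu=\nu(a+1)$, and note that $\nu\leq\frac{3a-1}4$. We must prove that $\Ivol(V)\geq\alpha_0\nu$. By \eqref{eq:nonpencil}, we may assume that we are in the pencil case.

If $n=4$, the Iitaka fibers are birational to K3 or abelian surfaces. In the K3 case, Lemma~\ref{lem:K3} and \eqref{eq:fiber} give
\[
\Ivol(V)\geq\frac{a^2}{4(a+2)}\geq\frac{3a-1}{24}.
\]
In the other cases, Lemmas~\ref{lem:half}, \ref{lem:ell}, and~\ref{lem:ab} give $\alpha_C\geq\alpha_0$ and $\delta_C\geq\frac12\alpha_0$ for every horizontal component $C$ of $D$. If $a$ is even, we conclude by \eqref{eq:main} and \eqref{eq:alpha}. If $a=1$, we take $x=\frac13\alpha_0$ in the definition of $\Psi$.

Let $a\geq3$ be odd. If $\sum d_C\geq2$, then \eqref{eq:alpha} again suffices. So we may assume that there is only one horizontal component $C$, with $d_C=1$. Put $\beta=\delta/\alpha_0$. If $\beta\geq\frac23$, take $x=\frac35\alpha_0$ for $a=3$ and $x=\frac23\alpha_0$ for $a\geq5$. These give $\Psi\geq\frac95\alpha_0$ and $\Psi\geq\frac89(a-1)\alpha_0\geq\frac{3a-1}4\alpha_0$ respectively.

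So let $\frac12\leq\beta<\frac23$. By Lemma~\ref{lem:half}, $\delta=1/m$, where $m=m_E$ for some divisor $E$ over $G$. If $n=3$, then $m=2$. If $n=4$, then $m\in\{10,11,12\}$. For $n=4$ we may also assume that $\alpha<\frac15$, since otherwise \eqref{eq:alpha} gives $\Psi\geq\frac{3a-2}{20}\geq\frac{3a-1}{24}$. The integer $d\geq7$ of Lemma~\ref{lem:ab} then divides $m$, so it equals $m$. Thus Lemma~\ref{lem:int} applies in both dimensions and gives
\begin{equation}\label{eq:y}
y=P\cdot C\geq a-\Bigl(a+1+\frac1r\Bigr)\beta,\qquad \beta\in\Bigl\{\frac12,\frac6{11},\frac35\Bigr\},
\end{equation}
where $r$ is the denominator of $y$. Whenever $y>0$ we have $h_C=\delta$, and then $\Ivol(V)\geq\alpha_0\beta(a+y)$ by \eqref{eq:main}.

If $\beta=\frac12$, then $y\geq\frac{a-1}2-\frac1{2r}$. Since $y\in\frac1r\bZ$ and $a$ is odd, $y\geq\frac{a-1}2$. Hence $\Ivol(V)\geq\frac{3a-1}4\alpha_0$.

If $\beta=\frac6{11}$ or $\frac35$, the bound $\Psi\geq\alpha_0\beta(2a-(a+2)\beta)$ suffices except in the four cases below. By \eqref{eq:y}, either $y$ is an integer $\geq a-(a+2)\beta$, or $y\geq a-(a+\frac32)\beta$. This gives the following lower bounds.
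\[
\begin{array}{c|cccc}
(\beta,a)&(6/11,3)&(6/11,5)&(6/11,7)&(3/5,5)\\ \hline
y\geq&6/11&16/11&26/11&1\\
\beta(a+y)\geq&234/121&426/121&618/121&18/5\\
\nu&9/5&7/2&5&7/2
\end{array}
\]
In each case $\beta(a+y)>\nu$.
\end{proof}

\subsection{The optimal slope}
\begin{proof}[Proof of Theorem~\ref{thm:slope}]
The values of $c_3$ and $c_4$ follow from Theorems~\ref{thm:3} and~\ref{thm:4}, and the upper bound for $c_n$ follows from Example~\ref{ex:all}. In particular, $c_n<1$. By \cite{OAI} or \cite[Theorem~1.1(ii)]{HLS}, there is an integer $j$, depending only on $n$, such that $|jK_V|$ defines the Iitaka fibration. Then $j^2\Ivol(V)\geq h^0(jK_V)-2\geq p_g(V)-2$, so $c_n\geq j^{-2}$.

For the inequality, we may assume that $p=p_g(V)\geq4$ and, by \eqref{eq:nonpencil}, that we are in the pencil case. Put $w=\Ivol(G)=D\cdot\ell$. If $w\geq c_n$, then \eqref{eq:fiber} gives $\Ivol(V)\geq c_n(a-2)=c_n(p-3)$.

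Assume that $w<c_n$. Then $p_g(G)=1$, so the direct image $\mathcal E$ of $\cO_X(K_X)$ on $\Gamma$ is a line bundle with $h^0(\mathcal E)=p$. We pull $X$ back along covers of $\Gamma$ of degree $k$. The resulting smooth $n$-folds $X_k$ have Kodaira dimension $2$.

If $\Gamma=\bP^1$, take the cyclic cover branched at two general points. Then $p_g(X_k)=k(p+1)-1$ and
\[
\Ivol(X_k)\leq k\vol(D+2\ell)\leq k(\Ivol(V)+4w).
\]
The last step follows from $h^0(jD+2j\ell)\leq h^0(jD)+2j(jw+1)$ for divisible $j$. Letting $k\to\infty$ gives $c_n(p+1)\leq\Ivol(V)+4c_n$, as required.

If $\Gamma$ has positive genus, take connected \'etale covers. By Fujita's semipositivity theorem, $\deg\mathcal E\geq\deg K_\Gamma$, so $h^1(\mathcal E)\leq1$. Hence $p_g(X_k)\geq k\chi(\mathcal E)\geq k(p-1)$, while $\Ivol(X_k)\leq k\Ivol(V)$. Thus $\Ivol(V)\geq c_n(p-1)$.
\end{proof}

\section{Examples}\label{sec:ex}

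\subsection{Quotients by dihedral groups}
Fix integers $N,\rho\geq2$, $r\geq1$, and $\epsilon\in\{0,1\}$. Put
\[
m=\rho N,\qquad e=mr,\qquad a=\rho r-2+\epsilon,\qquad \delta=\frac{\rho-1}m,
\]
and assume that $a\geq1$. Take coordinates $t,y$ on the Hirzebruch surface $\mathbb F_e$ such that $\sigma=\{y=\infty\}$ is the negative section and $y/t^e$ is a fiber coordinate near $\ell=\{t=\infty\}$. Put $D=a\ell+\delta\sigma$.

Let $k,q,b\in\bC[t]$ be general of degrees $2r$, $e$, and $\epsilon N$. Let $\psi:S\to\mathbb F_e$ be the normalization in the field extension defined by
\[
uv=k(t),\qquad u^m+v^m=y+q(t),\qquad w^N=b(t)\,y .
\]
Its Galois group is $\mathfrak D\times\mu_N$. Here $\mu_N$ scales $w$, and the dihedral group $\mathfrak D$ of order $2m$ is generated by the rotation $(u,v)\mapsto(\zeta_mu,\zeta_m^{-1}v)$ and the reflection $u\leftrightarrow v$.

Let $W$ be the reduced preimage of the curves $b=0$ and $y=0$. The form $\eta=dt\wedge du/(uw)$ satisfies
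\begin{equation}\label{eq:eta}
\dv\eta=(N-2)W+\psi^*D .
\end{equation}
To see this, note that $dt\wedge du/u$ vanishes nowhere on the smooth affine surface $uv=k(t)$. Over this surface, $S$ is a cyclic cover branched along a reduced normal crossing divisor. So it has only Du Val points, and $\dv\eta=(N-2)W$ there. The coordinates $1/t$, $u/t^r$, $v/t^r$, $w/t^{\rho r+\epsilon}$ give the same description near $\ell$, and they show that $\eta$ has order $a$ along $\psi^*\ell$. Over $\sigma$, exactly one of $u,v$ has a pole; let $\xi$ be its inverse. Up to units, $1/y=\xi^m$ and $w=\xi^{-\rho}b^{1/N}$. So $S$ is smooth there, and $\eta$ has order $\rho-1$ along $\xi=0$.

Let $J$ be an elliptic curve with uniformizing coordinate $z$. Let the rotation act on $J$ as a translation of order $m$, and the reflection as $-1$. Then $dz\wedge\eta$ is $\mathfrak D$-invariant. We choose a variety $Y$ and a group $\mathfrak G$ in one of two ways.
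\begin{enumerate}
\item[(A)] $N=2$, $Y$ is a point, $\omega_Y=1$, and $\mathfrak G=\mathfrak D$.
\item[(B)] $\mathfrak G=\mathfrak D\times\mu_N$, and $Y$ is a smooth projective variety with $\kappa(Y)=0$, a canonical form $\omega_Y$, and a $\mu_N$-action. We require that $\mu_N$ fixes pointwise a prime divisor $Y_0\not\subset\dv\omega_Y$, and that it acts on a normal coordinate by the same character as on $w$.
\end{enumerate}
In both cases $\omega=\omega_Y\wedge dz\wedge\eta$ is $\mathfrak G$-invariant. Let $V$ be a resolution of $(Y\times J\times S)/\mathfrak G$.

\begin{proposition}\label{prop:ex}
We have $\kappa(V)=2$ and $p_g(V)=a+1$. Moreover, $\Ivol(V)=2\vol(D)$ in case {\rm(A)}, and $\Ivol(V)=\vol(D)$ in case {\rm(B)}.
\end{proposition}
\begin{proof}
Every $j$-canonical form on $V$ is $\phi\,\omega^j$ with $\phi\in\bC(S)^{\mathfrak G}$. We claim that such a form is regular if and only if
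\begin{equation}\label{eq:reg}
\dv\phi+j\psi^*D\geq0 .
\end{equation}

Suppose that it is regular. Pulling back to the product and using \eqref{eq:eta} gives \eqref{eq:reg} away from $W$, and everywhere if $N=2$. In case (B), blow up $Y_0\times J\times W$ at its generic points. Along the exceptional divisors, $\omega$ has order $N-1$ and the quotient map has ramification index $N$. So $\omega$ has order $0$ along their images, and $\phi$ has no pole along $W$.

Conversely, assume \eqref{eq:reg}. Near a point of the product, $\psi^*D$ has a local equation $g$ that is a monomial in $1/t$ and $\xi$. This equation is invariant under the stabilizer of the point. Indeed, over $\sigma$ a stabilizing element cannot exchange $u$ and $v$. Its component in $\mathfrak D$ is then a rotation with a fixed point on $J$, hence trivial. So $\phi g^j$ is a holomorphic function and $\omega/g$ is a holomorphic top form, both invariant under the stabilizer. Both descend holomorphically to a resolution of the quotient, the form because it is locally square integrable. This proves the claim.

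Since $D$ is big, it follows that $\kappa(V)=2$ and $\Ivol(V)=2mN\vol(D)/|\mathfrak G|$.

Finally, let $j=1$. An invariant function satisfying \eqref{eq:reg} lies in $\bC(t)[w]$ and has a pole of order at most $\rho-1$ along $\xi=0$. As $w$ has a pole of order $\rho$ there, these functions are exactly the polynomials in $t$ of degree at most $a$.
\end{proof}

\subsection{Sharpness of the inequalities}
The volume of $D$ is $\delta(2a-\delta e)$ if $\delta e\leq a$, and $a^2/e$ otherwise. Given $p\geq2$, take
\[
(\rho,r,\epsilon)=\begin{cases}
(p+1,\,1,\,0)&\text{if } p=2,4;\\
(2,\,\frac{p+1}2,\,0)&\text{if $p$ is odd};\\
(2,\,\frac p2,\,1)&\text{if $p\geq6$ is even}.
\end{cases}
\]
In each case $a+1=p$ and $\vol(D)=\nu(p)/N$.

\begin{example}
Case (A) gives a $3$-fold with $p_g=p$ and $\Ivol=\nu(p)$. For odd $p$, such $3$-folds were first constructed in \cite[Example~4.2]{CHJL}. In case (B), take $N=6$ and let $Y$ be the elliptic curve with an automorphism of order $6$ fixing the origin. This gives a $4$-fold with $p_g=p$ and $\Ivol=\frac16\nu(p)$. These examples complete the proofs of Theorems~\ref{thm:3} and~\ref{thm:4}.
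\end{example}

\begin{example}\label{ex:all}
Let $N$ be even. For $N=2$, let $Y$ be an elliptic curve with the involution $-1$. For $N\geq4$, let $Y$ be the Fermat hypersurface of degree $N$ in $\bP^{N-1}$, with $\mu_N$ scaling one coordinate. In case (B), the Iitaka fiber is $Y\times J$, and the monodromy acts on its cohomology through $\mu_N\times\{\pm1\}$. So all eigenvalues have order dividing $N$, and equality holds in Theorem~\ref{thm:mon} for every odd $p\geq3$.

For $n\geq5$, take $N=s_{n-2}-1=s_0\cdots s_{n-3}$, and consider the hypersurface
\[
\{x^N+x_0^{s_0}+\dots+x_{n-3}^{s_{n-3}}=0\}\subset\bP(1,N/s_0,\dots,N/s_{n-3}),
\]
with $\mu_N$ scaling $x$. Hypersurfaces built from Sylvester's sequence are a standard source of extremal Calabi--Yau varieties; see \cite{ETW}. This one is well formed and quasismooth with trivial canonical sheaf, so it has canonical singularities. An equivariant resolution $Y$ satisfies (B). We obtain $n$-folds with $p_g=p$ and $\Ivol=\nu(p)/N$, so $c_n\leq\frac3{4(s_{n-2}-1)}$.
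\end{example}

The first cases that our results leave undecided are the following.

\begin{op}
What is the value of $c_5$? What is the optimal Noether-type inequality for $4$-folds of Kodaira dimension $3$?
\end{op}

\begin{thebibliography}{99}
\bibitem{Chen} H.-K. Chen, \emph{Threefolds of Kodaira dimension one}, arXiv:1710.11224.
\bibitem{CCJ} J. A. Chen, M. Chen, and C. Jiang, \emph{The Noether inequality for algebraic $3$-folds}, Duke Math. J. \textbf{169} (2020), 1603--1645.
\bibitem{CHJ} M. Chen, Y. Hu, and C. Jiang, \emph{The Noether inequality for $3$-folds and three moduli spaces with minimal volumes}, Proc. Lond. Math. Soc. \textbf{131} (2025), e70078.
\bibitem{CHJL} M. Chen, Y. Hu, C. Jiang, and Y. Liu, \emph{Sharp Noether-type inequalities for $3$-folds of intermediate Kodaira dimensions}, arXiv:2610.02689.
\bibitem{Edi} B. Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.
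\bibitem{ETW} L. Esser, B. Totaro, and C. Wang, \emph{Calabi--Yau varieties of large index}, arXiv:2209.04597.
\bibitem{Fuj} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.
\bibitem{FM} O. Fujino and S. Mori, \emph{A canonical bundle formula}, J. Differential Geom. \textbf{56} (2000), 167--188.
\bibitem{HN} L. H. Halle and J. Nicaise, \emph{Motivic zeta functions of degenerating Calabi--Yau varieties}, arXiv:1701.09155.
\bibitem{HLS} Z. Hu, K. Liu, and Y. Shen, \emph{Uniform indices and effective Iitaka fibrations}, arXiv:2612.25064.
\bibitem{Kaw93} Y. Kawamata, \emph{The minimal discrepancy of a $3$-fold terminal singularity}, appendix to V. V. Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.
\bibitem{Kaw98} Y. Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. \textbf{120} (1998), 893--899.
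\bibitem{Kol} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{Lai} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. \textbf{350} (2011), 533--547.
\bibitem{Liu} W. Liu, \emph{The minimal volume of log surfaces of general type with positive geometric genus}, arXiv:1706.03716.
\bibitem{OAI} OpenAI, \emph{Uniform pluricanonical Iitaka fibrations}, preprint, 2026, github.com/openai/math.
\bibitem{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.
\bibitem{TZ} S. Tsunoda and D.-Q. Zhang, \emph{Noether's inequality for noncomplete algebraic surfaces of general type}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 21--38.
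\end{thebibliography}

\end{document}
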